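\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\K}{\mathds{k}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BN}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\KYD}{{}^{\mathcal{K}}_{\mathcal{K}}\mathcal{YD}}
\newcommand{\GYD}{{}^{\Gamma}_{\Gamma}\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title[Hopf algebras over a basic Hopf algebra by twisting]
{Hopf algebras over the smallest non-pointed basic Hopf algebra: a proof by twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

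\begin{abstract}
We give an elementary proof of Xiong's classification of the finite-dimensional Nichols algebras and Hopf algebras over the non-pointed basic Hopf algebra of dimension $8$. A Drinfeld twist with two terms makes every such Hopf algebra pointed, and the pointed Hopf algebras that arise can be found by hand. No assumption on the diagram is needed. We also determine a defining relation that had been left open, and correct another.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic zero and a primitive fourth root of unity $\xi\in\K$. Let $\cK$ be the $8$-dimensional Hopf algebra generated by $a,b$ with
\begin{gather*}
a^4=1,\quad b^2=0,\quad ba=\xi ab,\\
\Delta(a)=a\ot a+\xi^{-1}b\ot ba^2,\quad \Delta(b)=b\ot a^3+a\ot b.
\end{gather*}
It is generated by its coradical. A Hopf algebra is \emph{over $\cK$} if the subalgebra generated by its coradical is isomorphic to $\cK$ as a Hopf algebra. Such Hopf algebras are the first test case for the generalized lifting method of Andruskiewitsch and Cuadra \cite{AC13}. Garc\'ia and Jury Giraldi \cite{GJ16} treated indecomposable infinitesimal braidings, and Xiong \cite{X18} treated the general case with strictly graded diagram. This paper gives a simpler proof of the two main theorems of \cite{X18}.

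Throughout, $i\in\{1,2\}$, $j\in\{1,3\}$, $q=\xi^j$ and $\kappa=\xi/2$. Thus $q^{-1}=-q$. As in \cite{X18}, define objects $\K_{\chi^k}=\K z$ for $k\in\{1,3\}$ and $V_{i,j}=\K\{x,y\}$ of $\KYD$ by
\begin{align*}
a\cdot z&=\xi^kz,& b\cdot z&=0,& \delta(z)&=a^2\ot z,\\
a\cdot x&=\xi^ix,& b\cdot x&=0,& \delta(x)&=a^{-j}\ot x+\xi^{i-1}((-1)^i-q)\,ba^{-1-j}\ot y,\\
a\cdot y&=\xi^{i+1}y,& b\cdot y&=x,& \delta(y)&=a^{2-j}\ot y+\tfrac12\xi^{-i}((-1)^i+q)\,ba^{1-j}\ot x.
\end{align*}
In $V_{i,1}\oplus V_{i,3}$ the basis of the second summand is called $z,t$. Put
\begin{gather*}
\rho_1=zx^2+(1-q)xzx-qx^2z,\qquad \rho_2=qxyz-qxzy+yzx+zxy,\\
\rho_3=\kappa(1-q)(xz)^2(yz)^2+(yz)^4+(zy)^4.
\end{gather*}

\begin{mainthm}\label{thmA}
For $V\in\KYD$, the Nichols algebra $\BN(V)$ is finite-dimensional exactly when $V$ is isomorphic to an object in the following table. It is then the quotient of $T(V)$ by the elements shown.
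\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{9.3cm}|c|}\hline
$V$ & relations & $\dim\BN(V)$\\\hline
$\bigoplus_{s=1}^{\ell}\K_{\chi^{k_s}}$ & those of the exterior algebra $\bigwedge V$ & $2^\ell$\\\hline
$V_{1,j}$ & $x^2+2\xi y^2$,\quad $xy+yx$,\quad $x^4$ & $8$\\\hline
$V_{2,j}$ & $x^2$,\quad $yx+qxy$,\quad $y^4$ & $8$\\\hline
$V_{1,j}\oplus\K_\chi$ & those of the summands,\quad $\rho_1$,\quad $\rho_2$,\quad $\rho_3$ & $128$\\\hline
$V_{2,j}\oplus\K_{\chi^3}$ & those of the summands,\quad $xyz+xzy+yzx+zyx$,\newline $\kappa(1-q)xzx-qy^2z+(1-q)yzy+zy^2$,\quad $(xz)^4+(zx)^4$ & $128$\\\hline
$V_{1,1}\oplus V_{1,3}$ & those of the summands,\quad $zx-\xi xz$,\newline $tx+zy+yz+xt$,\quad $ty+yt+\frac12(1-\xi)xz$ & $128$\\\hline
$V_{2,1}\oplus V_{2,3}$ & those of the summands,\quad $zx+xz$,\newline $tx-zy-\xi yz+\xi xt$,\quad $ty-\xi yt+\frac12(\xi-1)xz$ & $128$\\\hline
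\end{tabular}
\end{center}
\end{mainthm}

For $\mu,\nu\in\K$ and $V=V_{1,j}$, $V_{1,j}\oplus\K_\chi$, $V_{1,1}\oplus V_{1,3}$ respectively, we define three quotients of $T(V)\#\cK$. The relations of $\fA_{1,j}(\mu)$ are
\begin{equation}\label{eqA1}
x^2+2\xi y^2=\mu(1-a^2),\qquad xy+yx=\xi^3\mu\,ba^3,\qquad x^4=0.
\end{equation}
The relations of $\fA_{1,j,1}(\mu,\nu)$ are \eqref{eqA1} and
\begin{equation}\label{eqA2}
z^2=0,\qquad \rho_1=2\nu\,ba^3,\qquad \rho_2=\nu(1-a^2)+\xi^{j-1}\mu\,zba^3,\qquad \rho_3=\alpha(\nu),
\end{equation}
where
\[
\alpha(\nu)=\kappa\nu\Big(\big(1+q-(1-q)a^2\big)\,zxzyz+2\,zyzyz\,ba^3\Big).
\]
The relations of $\fA_{1,1,1,3}(\mu,\nu)$ are \eqref{eqA1}, the same relations with $z,t,\nu$ in place of $x,y,\mu$, and the three mixed relations of the table, undeformed.

\begin{mainthm}\label{thmB}
Up to isomorphism, the finite-dimensional Hopf algebras over $\cK$ are
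\begin{gather*}
\BN\big(\textstyle\bigoplus_{s=1}^{\ell}\K_{\chi^{k_s}}\big)\#\cK,\quad \BN(V_{2,j})\#\cK,\quad \BN(V_{2,j}\oplus\K_{\chi^3})\#\cK,\quad \BN(V_{2,1}\oplus V_{2,3})\#\cK,\\
\fA_{1,j}(\mu),\quad \fA_{1,j,1}(\mu,\nu),\quad \fA_{1,1,1,3}(\mu,\nu),
\end{gather*}
where $\ell\ge0$, $j,k_s\in\{1,3\}$ and $\mu,\nu\in\K$. Each is a lifting of the corresponding Nichols algebra.
\end{mainthm}

Theorem \ref{thmB} differs from \cite[Theorem B]{X18} in three ways. First, the diagram is not assumed to be strictly graded; Andruskiewitsch and Angiono \cite{AA20} had already shown that this assumption can be dropped. Second, $\alpha(\nu)$ is explicit, whereas \cite{X18} leaves it undetermined for $\nu\neq0$. Third, the term $\xi^{j-1}\mu\,zba^3$ in \eqref{eqA2} is missing in \cite{X18}. It cannot be omitted (Remark \ref{rmkCorrection}).

The existing proof combines \cite{GJ16,X18,AA20}; see the account in \cite{BGJM}. It uses the representation theory of the Drinfeld double of $\cK$, Heckenberger's classification \cite{H09}, Angiono's results on diagonal type \cite{An13}, and long calculations with skew-derivations and the Diamond Lemma. Removing the assumption on the diagram also uses \cite{AG19}. We use none of these. The outside input is limited to the standard facts recalled in Section \ref{secPre}.

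It is known that $\cK$ is a twist of a pointed Hopf algebra $H$. This is dual to a cocycle deformation from \cite{GM07}, and it serves in \cite{X18,AA20,BGJM} to transport Yetter--Drinfeld modules. We apply the twist to the whole Hopf algebra, as is done with twists of the coradical in \cite{AGM}. The result is pointed with group $\Z_4$. Unless its diagram is an exterior algebra, it has at most three skew-primitive generators. A single list of relations then gives the Nichols algebras, generation in degree one and the liftings. The semisimplicity of $V$ in Theorem \ref{thmA} comes out as a consequence.

Section \ref{secPre} sets up the twist, and Section \ref{secPointed} classifies the pointed Hopf algebras that occur. Sections \ref{secNichols} and \ref{secHopf} twist back and prove Theorems \ref{thmA} and \ref{thmB}.

\section{Preliminaries}\label{secPre}

\subsection*{Conventions}
Let $\Gamma=\langle a\rangle\cong\Z_4$ and $g=a^2$. In an algebra containing $\K\Gamma$, an element $v$ has \emph{weight} $n\in\Z_4$ if $ava^{-1}=\xi^nv$. We put $\bar v=gvg$. Coproducts for which $a$ is group-like are written $\Delta_0$. An element $v$ has \emph{type} $(m,n)\in\Z_4^2$ if it has weight $n$ and $\Delta_0(v)=v\ot1+a^m\ot v$. Set
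\[
\langle(m,n),(m',n')\rangle=mn'+m'n\in\Z_4 .
\]

\subsection{Nichols algebras}
We refer to \cite[Sections 1 and 2]{AS02}. One has $\BN(V)=T(V)/I(V)$, where $I(V)$ is the largest graded Hopf ideal lying in degrees $\geq2$. The space of primitive elements of $\BN(V)$ is $V$.

Let $W\in\GYD$ have a basis $x_1,x_2,\dots$ of types $(m_k,n_k)$. Its braiding matrix is $q_{kl}=\xi^{m_kn_l}$. For $h\in\Gamma$, a linear map $D$ from a $\Gamma$-stable subalgebra to the ambient algebra is an \emph{$h$-derivation} if $D(rs)=rD(s)+D(r)(h\cdot s)$. Both $T(W)$ and $\BN(W)$ carry $a^{m_k}$-derivations $\partial_k$ with $\partial_k(x_l)=\delta_{kl}$. Every proper graded ideal of $T(W)$ stable under all $\partial_k$ lies in $I(W)$.

\subsection{Pointed Hopf algebras}\label{subPointed}
Let $L$ be a finite-dimensional pointed Hopf algebra with group $\Gamma$. Then $\operatorname{gr}L=R\#\K\Gamma$, and $W=R(1)$ generates a copy of $\BN(W)$ in $R$. The space $W$ has a basis of classes of elements of $L$ that have a type. The graded dual $R^*$ is a Hopf algebra in $\GYD$ generated by $W^*$. See \cite{AS02}, in particular Lemma 2.4 there. We use two consequences.
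\begin{itemize}
\item[(P1)] Primitive elements of $L$ vanish, and elements of type $(2,0)$ lie in $\K(1-g)$. Indeed, a nonzero class of type $(m,n)$ with $mn=0$ would generate a polynomial algebra in $R$.
\item[(P2)] Linearly independent elements of types $(m,n)$ with $n\neq0$ have independent classes in $W$. If these classes span $W'$, then the elements generate, together with $\Gamma$, a subalgebra of dimension at least $4\dim\BN(W')$.
\end{itemize}

\subsection{The Hopf algebra $\cK$ as a twist}
Let $u=ba$, so that $u^2=0$, $u$ has weight $3$, and $ug=ba^3$. Let $H$ be the algebra $\cK$ with the coproduct $\Delta_0$ for which $a$ is group-like and $u$ has type $(2,3)$. It is a pointed Hopf algebra with group $\Gamma$. Put
\[
\omega=ug\ot u,\qquad J=1-\kappa\omega,\qquad J^{-1}=1+\kappa\omega .
\]
Both $(J\ot1)(\Delta_0\ot\mathrm{id})(J)$ and $(1\ot J)(\mathrm{id}\ot\Delta_0)(J)$ equal
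\[
1-\kappa(ug\ot u\ot1+ug\ot g\ot u+1\ot ug\ot u).
\]
So $J$ is a Drinfeld twist. For a Hopf algebra $L\supseteq H$, let $L^J$ be the algebra $L$ with coproduct $\Delta=J\Delta_0(\cdot)J^{-1}$. Since $[\omega,a\ot a]=2b\ot ba^2$ and $\omega\Delta_0(b)=\Delta_0(b)\omega=0$, we have $H^J=\cK$.

\begin{pro}\label{proTwist}
The finite-dimensional Hopf algebras over $\cK$ are exactly the $L^J$, where $L$ is a finite-dimensional pointed Hopf algebra with group $\Gamma$ that contains $H$.
\end{pro}
\begin{proof}
Every Hopf algebra containing $\cK$ has the form $L^J$ with $L\supseteq H$. Suppose that the coradical for one of the two coproducts lies in the subspace $H=\cK$. The iterated wedges of this subspace then form a coalgebra filtration by $H$-subbimodules. As $J^{\pm1}\in H\ot H$, this is a coalgebra filtration for the other coproduct too. The bottom term of a coalgebra filtration contains the coradical \cite[Lemma 5.3.4]{M93}, so both coradicals lie in $H=\cK$. Finally, the coradical of $H$ is $\K\Gamma$, and that of $\cK$ generates $\cK$.
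\end{proof}

On any algebra containing $H$ we define
\[
d(r)=ur-\bar ru,\qquad\text{so that}\qquad d(rs)=d(r)s+\bar r\,d(s),\quad d^2=0,\quad d(1-g)=-2ug .
\]

\section{Pointed Hopf algebras containing $H$}\label{secPointed}

The Hopf algebras of this section are small cases of the general theory in \cite{H09,An13,AG19}. We derive what we need directly.

\subsection{The infinitesimal braidings}
Call a list of types \emph{admissible} if the corresponding Nichols algebra $\BN(W)$ is finite-dimensional. Sublists of an admissible list are admissible, and every entry has $mn\ne0$. The Leibniz rule gives the following.
\begin{itemize}
\item[($*$)] Let $D$ be an $h$-derivation of $S$, and $D'$ an $h'$-derivation of $S'\subseteq S$. If $D'(S')\subseteq S$ and $D(S')=0$, then $DD'$ is an $hh'$-derivation of $S'$.
\end{itemize}
The next lemma is an elementary case of the passage to root subsystems used in \cite{H09}.

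\begin{lem}\label{lemContract}
An admissible list remains admissible when two entries $\beta_1,\beta_2$ with $\langle\beta_1,\beta_2\rangle\ne0$ are replaced by their sum.
\end{lem}
\begin{proof}
Let $x_{12}=x_1x_2-q_{12}x_2x_1$. Then $\partial_1x_{12}=0$ and $\partial_2x_{12}=cx_1$, where $c=1-q_{12}q_{21}\neq0$. Let $W'$ correspond to the new list, and map $T(W')\to\BN(W)$ by sending the generators to $x_{12},x_3,x_4,\dots$. By ($*$), this map intertwines the skew-derivations of $T(W')$ with $c^{-1}\partial_1\partial_2,\partial_3,\partial_4,\dots$. Its kernel therefore lies in $I(W')$, and $\dim\BN(W')\le\dim\BN(W)$.
\end{proof}

\begin{lem}\label{lemList}
Suppose that $\dim\BN(W)<\infty$ and that one basis vector $u$ has type $(2,3)$. Then the other basis vectors are as in one of the following cases, where $n=i+1\in\{2,3\}$:
\begin{itemize}
\item[(0)] $Z_1,\dots,Z_\ell$, of types $(2,k_s)$ with $k_s\in\{1,3\}$;
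\item[(I)] $Y$, of type $(j,n)$;
\item[(II)] $Y,Z$, of types $(j,n)$, $(2,2i-1)$;
\item[(III)] $Y,Y'$, of types $(1,n)$, $(3,n)$.
\end{itemize}
\end{lem}
\begin{proof}
An entry with even first coordinate is $(2,\pm1)$. Suppose that an entry $(j,n)$ occurs, with $j$ odd and $1\le n\le3$. Its pairing with $(2,\pm1)$ is odd. By Lemma \ref{lemContract} it can absorb such entries one after another, and its second coordinate must never become $0$. So there are fewer than $n$ entries $(2,-1)$, counting $u$, and fewer than $4-n$ entries $(2,1)$. Hence $n\in\{2,3\}$. If no other entry has odd first coordinate, we are in case (I) or (II).

The following contractions end with $mn=0$; in the last one, $n'\in\{2,3\}$:
\begin{gather*}
(j,3),(j,3)\ \to\ (2,2);\qquad (j,2),(-j,3)\ \to\ (0,1);\\
(2,3),(j,2),(j,n')\ \to\ (-j,1),(j,n')\ \to\ (0,n'+1).
\end{gather*}
Thus any two entries with odd first coordinate are $(1,n)$ and $(3,n)$, and there is no third. A further entry would have to be $(2,2i-1)$. Absorbing it into $(3,n)$ would give the pair $(1,2),(1,3)$, which has just been excluded.
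\end{proof}

Put $N_W=2^{\ell+1},\,16,\,256,\,256$ in the cases (0), (I), (II), (III) respectively.

\begin{lem}\label{lemLower}
In each of these cases $\dim\BN(W)\ge N_W$.
\end{lem}
\begin{proof}
In case (0), $\BN(W)=\bigwedge W$. In cases (II) and (III), let $(x_1,x_2,x_3)$ be $(u,Y,Z)$ and $(Y,u,Y')$ respectively. Adjacent types have odd pairing, and the outer two have pairing $0$. Define $x_{23}$ like $x_{12}$, and let $x_{123}=x_{12}x_3-q_{13}q_{23}x_3x_{12}$. Consider the subalgebras $S_1\supseteq\dots\supseteq S_6\supseteq S_7=\K$ and the maps $D_k$ given by
\[
\begin{array}{c|cccccc}
S_k&\langle x_1,x_2,x_3\rangle&\langle x_{12},x_2,x_3\rangle&\langle x_{123},x_2,x_3\rangle&\langle x_2,x_3\rangle&\langle x_{23},x_3\rangle&\langle x_3\rangle\\\hline
D_k&\partial_1&\partial_1\partial_2&\partial_1\partial_2\partial_3&\partial_2&\partial_2\partial_3&\partial_3
\end{array}
\]
As in Lemma \ref{lemContract}, $D_k$ is a skew-derivation of $S_k$, kills $S_{k+1}$, and sends the first listed generator $w_k$ to a scalar $c_k\ne0$. Let $(m,n)$ be the sum of the types of the letters of $w_k$, and let $p_k=\xi^{mn}$. Then
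\[
D_k(sw_k^l)=c_k(1+p_k+\dots+p_k^{l-1})\,sw_k^{l-1}\qquad(s\in S_{k+1}).
\]
Hence $\dim S_k\geq\operatorname{ord}(p_k)\dim S_{k+1}$. In case (II) the six sums are
\[
(2,3),\ (-j,i),\ (j,3i-1),\ (j,i+1),\ (-j,3i),\ (2,2i-1),
\]
and in case (III) they are $(1,i+1)$, $(3,i)$, $(2,2i+1)$, $(2,3)$, $(1,i)$, $(3,i+1)$. For either $i$, two of the $p_k$ have order $4$ and four have order $2$. This gives $256$. The last three steps in case (II), with $u$ in place of $Z$, give $16$ in case (I).
\end{proof}

\subsection{Generators and relations}
Fix $W$ as in Lemma \ref{lemList}. Let $F$ be the algebra generated by $H$ and the listed letters, subject to the prescribed weights and to $uZ+Zu=0$ for each letter $Z$ or $Z_s$. Since $uZ+Zu$ is primitive, the prescribed types make $F$ a Hopf algebra. Put
\[
\ep=(-1)^n,\quad X=dY,\quad X'=dY',\quad d'(r)=Zr-\bar rZ,\quad P=d'Y,\quad Q=dP=-d'X .
\]
The elements $X$ and $X'$ have weight $i$.

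\begin{defi}\label{defL}
In case $(0)$, $L_W(\bl)$ is the quotient of $F$ by all $Z_sZ_{s'}+Z_{s'}Z_s$. In case {\rm(I)} it is the quotient by
\begin{align}
i=1:&\qquad Y^2=\lambda(1-g),\qquad X^4=0;\label{R1}\\
i=2:&\qquad YX+qXY=0,\qquad Y^4=0.\label{R2}
\end{align}
In case {\rm(II)} we add $Z^2=0$ and
\begin{align}
i=1:&\qquad \Theta:=PX+qXP+2\lambda(1-q)Zug=\nu(1-g),\qquad P^4=0;\label{R3}\\
i=2:&\qquad YP+qPY=0,\qquad Q^4=0.\label{R4}
\end{align}
In case {\rm(III)} we impose the relations of case {\rm(I)} on $Y$ with $j=1$, and on $Y'$ with $j=3$ and parameter $\lambda'$, and we add
\begin{equation}\label{R5}
Y'Y-\xi^{-n}YY'=0,\qquad X'X-\xi^iXX'=0.
\end{equation}
Here $\bl$ stands for those of the scalars $\lambda,\lambda',\nu$ that occur.
\end{defi}

We note some consequences. The first relation in \eqref{R1} gives
\begin{equation}\label{C1}
XY+YX=-2\lambda ug,\qquad PY+YP=-2\lambda Zg .
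\end{equation}
For $i=2$, apply $d$ and $d'$ to the first relations in \eqref{R2} and \eqref{R4}. This gives $X^2=P^2=0$ and $YQ-qQY=XP+qPX=-PX-qXP$. Hence
\begin{equation}\label{C2}
X^2=P^2=0,\qquad PX=-XP,\qquad YQ-qQY=(1-q)XP,
\end{equation}
and $Q=XZ-ZX=uP-Pu$ anticommutes with $X,P,u,Z$.

\begin{lem}\label{lemPrimitive}
Modulo the relations that precede it, each left-hand side in Definition \ref{defL} is primitive, except that for $i=1$ the elements $Y^2$, $Y'^2$ and $\Theta$ have type $(2,0)$. In particular, $L_W(\bl)$ is a Hopf algebra.
\end{lem}
\begin{proof}
For the powers of single letters this is the quantum binomial formula. For $Z_sZ_{s'}+Z_{s'}Z_s$ and $Y'Y-\xi^{-n}YY'$ it holds because the two types have pairing $0$. For the rest we use
\begin{align*}
\Delta_0(X)&=X\ot1+a^{-j}\ot X+(1+\ep q)\,ua^j\ot Y,\\
\Delta_0(P)&=P\ot1+a^{-j}\ot P+(1-q)\,Za^j\ot Y.
\end{align*}
The \emph{defect} of $r$ will mean $\Delta_0(r)-r\ot1-h\ot r$, where $h\in\{1,g\}$ is the expected group-like.

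\emph{The elements $X^4$ and $P^4$, $i=1$.} The last two terms of $\Delta_0(X)$ both $q^{-1}$-commute with $X\ot1$. So the defect of $X^4$ is $(1+q)\,ug\ot\sum_{k=0}^3q^kX^kYX^{3-k}$. By \eqref{C1}, $X$ commutes with $XY+YX$. Hence $X^2$ commutes with $Y$, and the sum vanishes. Replacing $(a,u,j)$ by $(a^{-1},Z,-j)$ gives the claim for $P^4$.

\emph{The element $\Theta$.} In $\Delta_0(PX+qXP)$ the terms with right factor $X$ or $P$ cancel, because $X$ and $P$ have weights $1$ and $-1$. Those with right factor $Y$ add up to $(1+q)(dP+d'X)a^j\ot Y=0$. The defect is therefore
\[
(1-q)\big(2Zug\ot Y^2-u\ot(PY+YP)+Z\ot(XY+YX)\big)=2\lambda(1-q)\,\Omega,
\]
where $\Omega=Zug\ot(1-g)+u\ot Zg-Z\ot ug$, by \eqref{C1}. The defect of $Zug$ is $-\Omega$.

\emph{The elements $YX+qXY$ and $YP+qPY$, $i=2$.} In the defect of the first, the right factors $X$, $Y$, $Y^2$ have the left factors
\[
Ya^{-j}+qa^{-j}Y,\qquad a^jX+qXa^j+(1-q)Xa^j,\qquad (1-q)(q^{-1}+q)ug .
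\]
All three vanish. The same applies to the second element, since $Z$ has the type of $u$.

\emph{The element $Q^4$, $i=2$.} Let $E=a^j\ot Q$ and $E'=(1-q)(ua^{-j}\ot P-Za^{-j}\ot X)$. Then
\[
\Delta_0(Q)=Q\ot1+E+E'+(1-q)^2uZa^j\ot Y .
\]
The last three terms $q$-commute with $Q\ot1$. Moreover $EE'=qE'E$, and any product of three factors from $\{u,Z\}$ is zero. So the defect of $Q^4$ is $(1-q)^2uZ\ot\sum_{k=0}^3(-1)^kQ^kYQ^{3-k}$. Write $\mathsf l,\mathsf r$ for left and right multiplication by $Q$. The sum is $(\mathsf r+q\mathsf l)(\mathsf r-\mathsf l)(\mathsf r-q\mathsf l)Y$. It vanishes by \eqref{C2}, because $XP$ commutes with $Q$.

\emph{The element $X'X-\xi^iXX'$.} Write $\Delta_0(X)=X\ot1+E$ and $\Delta_0(X')=X'\ot1+E'$. Then $E'(X\ot1)=\xi^i(X\ot1)E'$ and $(X'\ot1)E=\xi^iE(X'\ot1)$. So the defect comes from $E'E-\xi^iEE'$ alone, and it equals $(\ep-\xi)\,ug\ot d(Y'Y-\xi^{-n}YY')=0$.
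\end{proof}

\begin{lem}\label{lemUpper}
$\dim L_W(\bl)\le4N_W$.
\end{lem}
\begin{proof}
Filtering by length in $u$ and the listed letters, we may assume that $\bl=0$. We must show that these elements generate an algebra $B$ of dimension at most $N_W$. Case (0) is clear. In case (I), $X$ and $Y$ skew-commute and generate a $d$-stable subalgebra $S$ of dimension at most $8$, and $B=S+Su$.

\emph{Case {\rm(II)}, $i=2$.} By \eqref{R2}, \eqref{R4} and \eqref{C2}, the ordered monomials in $X,P,Q,Y$ span a subalgebra $S$ of dimension at most $2\cdot2\cdot4\cdot4$. It is stable under $d$ and $d'$, so $B=S+Su+SZ+SuZ$.

\emph{Case {\rm(II)}, $i=1$.} Applying $d$ and $d'$ to $PX+qXP=0$ gives
\begin{equation}\label{C3}
QX=qXQ,\qquad PQ=qQP .
\end{equation}
Applying $d$ to the last equation gives $Q^2=0$. So $S=\langle X,P,Q\rangle$ has dimension at most $32$, and it is stable under $d$ and $d'$. The element $Y$ anticommutes with $X$ and $P$, and $d(YP+PY)=0$ reads $YQ+QY=PX-XP$. Thus $vS\subseteq Sv+S$ for $v=u,Y,Z$. These three elements have square zero and commute up to sign modulo $S$. Hence $\dim B\le32\cdot8$.

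\emph{Case {\rm(III)}, $i=1$.} The triple $(Y,u,Y')$ satisfies the relations of the triple $(u,Y,Z)$ of the previous paragraph, with $q=-\xi$. So the same bound holds.

\emph{Case {\rm(III)}, $i=2$.} Applying $d$ to $Y'Y=\xi YY'$ gives
\[
G:=Y'X+\xi XY'=X'Y+\xi YX'.
\]
Recall that $X^2=X'^2=0$. The first expression shows that $GX=\xi XG$ and that $G$ skew-commutes with $Y$. The second shows that $GY'=-Y'G$ and that $G$ skew-commutes with $X'$. It follows that $G^2=-\xi G^2$, so $G^2=0$. Modulo $G$, the generators of $S=\langle X,Y,X',Y'\rangle$ skew-commute. Hence $\dim S\le2\cdot64$, and $B=S+Su$.
\end{proof}

\subsection{The classification}

\begin{pro}\label{proPointed}
Let $L\supseteq H$ be a finite-dimensional pointed Hopf algebra with group $\Gamma$. Complete $u$ to a family of elements, each having a type, whose classes form a basis of $W=R(1)$. Then the family is as in Lemma \ref{lemList}, and the resulting map $F\to L$ induces an isomorphism $L_W(\bl)\cong L$ for some $\bl$.
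\end{pro}
\begin{proof}
Lemma \ref{lemList} applies because $\BN(W)\subseteq R$. By Lemma \ref{lemPrimitive} and (P1), the relations of $L_W(\bl)$ hold in $L$, one after another, for suitable $\bl$. The image of $L_W(\bl)\to L$ has dimension at least $4N_W$, by (P2) and Lemma \ref{lemLower}. So the map is injective, by Lemma \ref{lemUpper}.

For surjectivity we use the duality argument of \cite{AS02}. The finite-dimensional pointed Hopf algebra $R^*\#\K\Gamma$ is generated by $\Gamma$ and $W^*$. With respect to the generator $a^{-1}$ of $\Gamma$, the types of $W^*$ are those of $W$. By Lemma \ref{lemPrimitive} and (P1), which also gives $u^2=0$ and $uZ+Zu=0$, this Hopf algebra is a quotient of some $L_W(\bl')$. Hence $\dim L=4\dim R^*\le4N_W$.
\end{proof}

\section{Nichols algebras in $\KYD$}\label{secNichols}

\subsection{A change of generators}
On any algebra containing $H$ define
\[
\varphi(r)=r+\kappa\,u\bar ru=r+\kappa\,d(\bar r)u .
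\]
This map is bijective, with inverse $r\mapsto r-\kappa u\bar ru$. It maps every ideal onto itself and fixes $\ker d$ pointwise. From $us=d(s)+\bar su$ we obtain
\begin{equation}\label{eqFedosov}
\varphi(r)\varphi(s)=\varphi\big(rs+\kappa\,d(\bar r)d(s)\big)=\varphi(rs)+\kappa\,d(\bar r)d(s).
\end{equation}
Up to normalization, the product in the middle is the Fedosov product; see \cite{CQ95}.

To the cases (0), (I), (II), (III) we attach
\[
V=\textstyle\bigoplus_s\K_{\chi^{k_s}},\qquad V_{i,j},\qquad V_{i,j}\oplus\K_{\chi^{2i-1}},\qquad V_{i,1}\oplus V_{i,3}.
\]

\begin{lem}\label{lemFree}
Put $x=\xi^{-n}X$, $y=\varphi(Y)$ and $z=Z$; in case {\rm(III)} put $z=\xi^{-n}X'$ and $t=\varphi(Y')$. This identifies $F^J$ with $T(V)\#\cK$ as a Hopf algebra.
\end{lem}
\begin{proof}
We have $y=Y+\kappa\xi^{-n}xu$. Under this invertible substitution, the conditions that $Y$ have weight $n$ and that $dY=\xi^nx$ are equivalent to
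\[
ax=\xi^ixa,\qquad bx=\xi^ixb,\qquad ay-\xi^nya=\xi^3xba^2,\qquad by-\xi^nyb=xa^3 .
\]
The conditions on a letter $Z$ of weight $k$ read $az=\xi^kza$ and $bz=\xi^kzb$. These are the defining relations of $T(V)\#\cK$.

For $r=u,X,Y,Z$ we have $\Delta(r)=\Delta_0(r)-\kappa[\omega,\Delta_0(r)]$. The coproducts of $u$ and $Z$ do not change. With $c=1+\ep q$ we find
\begin{align*}
\Delta(X)&=X\ot1+a^{-j}\ot X+c\,ua^j\ot y,\\
\Delta(Y)&=Y\ot1+a^j\ot Y-\kappa\ep\,Xg\ot u-\kappa\,ua^{-j}\ot(X+\ep c\,Yu).
\end{align*}
As $y=Y+\kappa\ep Xu$, it follows that $\Delta(y)=y\ot1+a^j\ot y-\kappa(1-\ep q)\,ua^{-j}\ot X$. Substituting $X=\xi^{i+1}x$ and $u=ba$ gives $\Delta(v)=v\ot1+\delta(v)$ for $v=x,y$.
\end{proof}

Let $F_0\subseteq F$ be the subalgebra generated by the listed letters and their images under $d$. Comparing presentations shows that $F=F_0\#H$. Call a subspace \emph{stable} if it is spanned by weight vectors and preserved by $d$.

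\begin{lem}\label{lemIdeal}
Let $U\subseteq F_0$ be stable, and let $I$ be the ideal of $T(V)$ generated by $\varphi(U)$. Then $FUF=I\#\cK$.
\end{lem}
\begin{proof}
By \eqref{eqFedosov}, $\varphi(U_1U_2)=\varphi(U_1)\varphi(U_2)$ for stable $U_1,U_2$. Hence $\varphi(F_0)=T(V)$ and $\varphi(F_0UF_0)=I$. The ideal $FUF=(F_0UF_0)H$ meets $F_0$ in $F_0UF_0$. Applying $\varphi$ gives $FUF\cap T(V)=I$. So $I$ is stable under the adjoint action of $\cK$, and $I\#\cK$ is an ideal. It contains $\varphi(U)$, hence $U$.
\end{proof}

\subsection{The relations}
Let $i=1$, so that $X=-x$. The map $\varphi$ fixes $1-g$, $ug$ and $Zug$. By \eqref{eqFedosov},
\begin{equation}\label{D1}
2\xi\,\varphi(Y^2)=x^2+2\xi y^2,\qquad \varphi(d(Y^2))=-(xy+yx).
\end{equation}
Modulo $Y^2=\lambda(1-g)$ we have $ZYX=-ZXY-2\lambda Zug$, by \eqref{C1}. Therefore
\begin{equation}\label{D2}
\varphi(\Theta)=\rho_2-2\lambda q\,zba^3,\qquad \varphi(d\Theta)=d\Theta=-\rho_1 .
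\end{equation}
Only the relation of degree $8$ needs a longer calculation.

\begin{lem}\label{lemTop}
Modulo $Y^2=\lambda(1-g)$, $Z^2=0$ and $\Theta=\nu(1-g)$, one has $\varphi(P^4)=\rho_3-\alpha(\nu)$.
\end{lem}
\begin{proof}
Put $p=YZ$, $p'=ZY$, $w=XZ$ and $w'=ZX$. Then $P=p'-p$, $dp=w$ and $dp'=-w'$. Also $pp'=p'p=0$, so $P^{2k}=p^{2k}+p'^{2k}$ for $k\geq1$. Multiply $\Theta=\nu(1-g)$ by $Z$ on the right, and then on the left. As $ZP=-PZ$, we get
\begin{equation}\label{T1}
Pw=qwP+\nu(1-g)Z,\qquad Zpw=qZwp .
\end{equation}
The second equation can also be written $p'w'Z=qw'p'Z$. Next, $\rho_1=2\nu ug$ by \eqref{D2}. Computing $Z\rho_1Z$ and $Z\rho_1+q\rho_1Z$ gives
\begin{equation}\label{T2}
Zw^2=w'^2Z=0,\qquad w'^2=-qw^2+2q\nu Zug .
\end{equation}
So in a word in $p,w$ we may use $pw=qwp$ and $w^2=0$ away from the first letter. The same holds for words in $p',w'$ away from the last letter. Now \eqref{eqFedosov} gives $(yz)^2=\varphi(p^2-\kappa w^2)$, and then
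\begin{align*}
(xz)^2(yz)^2&=\varphi(w^2p^2),\\
(yz)^4&=\varphi\big((p^2-\kappa w^2)^2+\kappa(wp-pw)^2\big)=\varphi(p^4+\kappa q\,w^2p^2),\\
(zy)^4&=\varphi\big((p'^2-\kappa w'^2)^2+\kappa(w'p'-p'w')^2\big)=\varphi(p'^4-\kappa q\,p'^2w'^2).
\end{align*}
Since $w^2p^2=w^2P^2$ and $p'^2w'^2=P^2w'^2$, equation \eqref{T2} yields
\[
\rho_3=\varphi\big(P^4+\kappa(w^2P^2-P^2w^2)+2\kappa\nu P^2Zug\big).
\]
By \eqref{T1}, $Pw^2+w^2P=\nu(1-g)Zw$ and $PZw=-qZwP$. Taking the commutator of the first of these with $P$ gives
\[
w^2P^2-P^2w^2=\nu\big(1-g+q(1+g)\big)ZwP .
\]
Finally, $ZXZXZ=0$ implies that $ZwP=zxzyz$ and $P^2Zug=zyzyz\,ba^3$, and that $\varphi$ fixes $ZwP$, $gZwP$ and $P^2Zug$.
\end{proof}

\begin{pro}\label{proDictionary}
$L_W(0)^J=(T(V)/I)\#\cK$, where $I$ is generated by the elements listed in Theorem \ref{thmA}.
\end{pro}
\begin{proof}
Each defining relation $r$ of $L_W(0)$ is a weight vector in $F_0$. By Lemma \ref{lemIdeal} it suffices to compute $\varphi(r)$ and $\varphi(dr)$, and we may do so modulo the relations already treated. The relations involving only letters $Z$ lie in $\ker d$ and do not change. For the others, the result up to nonzero scalars is as follows.
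\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
i&r&\varphi(r)&\varphi(dr)\\\hline
1&Y^2&x^2+2\xi y^2&xy+yx\\
&X^4&x^4&0\\
&PX+qXP&\rho_2&\rho_1\\
&P^4&\rho_3&0\\
&X'X-\xi XX'&zx-\xi xz&0\\
&Y'Y+YY'&ty+yt+\frac12(1-\xi)xz&tx+zy+yz+xt\\\hline
2&YX+qXY&yx+qxy&x^2\\
&Y^4&y^4&0\\
&YP+qPY&zy^2+(1-q)(yzy+\kappa xzx)-qy^2z&xyz+xzy+yzx+zyx\\
&Q^4&(xz)^4+(zx)^4&0\\
&X'X+XX'&zx+xz&0\\
&Y'Y-\xi YY'&ty-\xi yt+\frac12(\xi-1)xz&tx-zy-\xi yz+\xi xt
\end{array}
\]
The rows for $Y^2$, $PX+qXP$ and $P^4$ are \eqref{D1}, \eqref{D2} and Lemma \ref{lemTop}; here $d(P^4)=0$ by \eqref{C3}. For $i=2$, the element $d(Y^2)=(1+q)XY$ has square zero and anticommutes with $Y^2$, which gives the row for $Y^4$. The row for $Q^4$ uses $X^2=Z^2=0$. In the remaining rows, \eqref{eqFedosov} shows that $\varphi$ acts letter by letter, with the exceptions
\[
\varphi(Y'Y)=ty-\kappa zx,\qquad \varphi(YY')=yt-\kappa xz,\qquad \varphi(YZY)=yzy+\kappa xzx. \qedhere
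\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $V$ be in the table. By Lemma \ref{lemPrimitive} and Proposition \ref{proDictionary}, $I$ is a graded Hopf ideal lying in degrees $\ge2$. So $\BN(V)\#\cK=L^J$ for a quotient $L$ of $L_W(0)$. The elements $u$ and the listed letters remain independent in $L$, since they have degree at most $1$. By (P2) and Lemmas \ref{lemLower} and \ref{lemUpper},
\[
4N_W\le\dim L\le\dim L_W(0)\le4N_W .
\]
Hence $\BN(V)=T(V)/I$, and its dimension is $N_W/2$.

Conversely, let $\widetilde V\in\KYD$ be any object with $\dim\BN(\widetilde V)<\infty$. The graded Hopf algebra $\BN(\widetilde V)\#\cK$ is over $\cK$, so it equals $L^J$ with $L$ as in Proposition \ref{proTwist}. The projection $\pi$ onto degree zero is a Hopf algebra map $L\to H$. Choose a family as in Proposition \ref{proPointed}. For a member $v\neq u$, the element $\pi(v)\in H$ has the type of $v$, so it is a multiple of $u$. Replacing $v$ by $v-\pi(v)$, we may assume that $\pi(v)=0$. Applying $\pi$ to the relations then shows that $\bl=0$.

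We obtain an isomorphism $\BN(V)\#\cK\to\BN(\widetilde V)\#\cK$, with $V$ in the table, that respects the inclusions of $\cK$ and the projections onto $\cK$. It restricts to an isomorphism $\BN(V)\cong\BN(\widetilde V)$ of Hopf algebras in $\KYD$. Taking primitive elements gives $V\cong\widetilde V$.
\end{proof}

\section{Hopf algebras over $\cK$}\label{secHopf}

It remains to see that all values of the parameters occur. As in \cite{GGI}, a single representation is enough for this.

\begin{lem}\label{lemExist}
Let $i=1$. For every $\bl$, the Hopf algebra $L_W(\bl)$ is pointed with group $\Gamma$, contains $H$, and has dimension $4N_W$.
\end{lem}
\begin{proof}
It is pointed, being generated by $a$ and skew-primitive elements. It suffices to find a module on which $u$ and each listed letter act nontrivially. Indeed, $g\neq1$ then follows from $gu=-ug$. The generators have distinct types, so they are independent, and (P2) and Lemmas \ref{lemLower} and \ref{lemUpper} apply.

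In case (III), let $C$ be the four-dimensional Clifford algebra on anticommuting generators with squares $2\lambda$ and $2\lambda'$. We use the space $C\oplus\K$. Let $Y,Y'$ act on $C$ by left multiplication by the generators, and on $\K$ by zero. Let $a$ act on $C$ as $\xi$ times the parity operator, and on $\K$ as $1$. Let $u$ kill $\K$ and map $C$ to $\K$ by taking the constant term. Any product of two factors from $\{X,X'\}$ acts as zero, so all relations hold.

Case (I) follows from case (II) by restriction. For case (II) put
\[
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E=\begin{pmatrix}0&-2\nu\\0&0\end{pmatrix},\quad
M=\begin{pmatrix}0&2\lambda\\1&0\end{pmatrix},\quad
M'=\begin{pmatrix}0&-2q\lambda\\q&0\end{pmatrix}.
\]
For $v=(v_1,v_2,v_3,v_4)\in(\K^2)^4$ define
\begin{align*}
av&=(Dv_1,\,\xi Dv_2,\,\xi^{-1}Dv_3,\,Dv_4),& uv&=(0,0,v_1,-v_2),\\
Yv&=(Ev_4,\,Mv_2,\,M'v_3,\,0),& Zv&=(0,v_1,0,v_3).
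\end{align*}
The relations of $F$ hold, and so do $Z^2=0$ and $Y^2=\lambda(1-g)$. Moreover,
\[
Xv=(Ev_2,\,0,\,Ev_4-M'v_1,\,-Mv_2),\qquad Pv=(-Ev_3,\,Ev_4-Mv_1,\,0,\,M'v_3).
\]
Hence $X^3=P^3=0$ and $(PX+qXP)v=(0,\,2\nu v_2,\,2\nu v_3,\,-2\lambda(1-q)v_1)$. The last equation says that $\Theta=\nu(1-g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{proTwist} and \ref{proPointed}, every finite-dimensional Hopf algebra over $\cK$ is some $L_W(\bl)^J$. In case (0), and when $i=2$, there are no parameters. Then $L_W(\bl)^J=\BN(V)\#\cK$, by Proposition \ref{proDictionary} and Theorem \ref{thmA}.

Let $i=1$. Put $\mu=2\xi\lambda$, and in case (III) put $\nu=2\xi\lambda'$. An ideal of $F$ contains $r$ if and only if it contains $\varphi(r)$, and it then contains $\varphi(dr)$. So \eqref{D1} turns \eqref{R1} into \eqref{eqA1}. Likewise, \eqref{D2} and Lemma \ref{lemTop} turn $Z^2=0$ and \eqref{R3} into \eqref{eqA2}. The translation of \eqref{R5} in Proposition \ref{proDictionary} uses no other relation, so it remains valid. Thus $L_W(\bl)^J$ is $\fA_{1,j}(\mu)$, $\fA_{1,j,1}(\mu,\nu)$ or $\fA_{1,1,1,3}(\mu,\nu)$.

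Conversely, Lemma \ref{lemExist} and Proposition \ref{proTwist} show that each of these is a Hopf algebra over $\cK$ of dimension $8\dim\BN(V)$. Filter it by the degree in $V$. By Theorem \ref{thmA}, the associated graded Hopf algebra is a quotient of $\BN(V)\#\cK$, and the two have the same dimension. Since $\BN(V)$ is strictly graded, this filtration is the standard filtration of \cite{AC13}. So each of these Hopf algebras is a lifting of $\BN(V)$.
\end{proof}

\begin{rmk}\label{rmkCorrection}\upshape
In \cite[Section 4]{X18} the element $\rho_2$ is taken to be skew-primitive, and the relation imposed is $\rho_2=\nu(1-a^2)$. However, $\Delta(\rho_2)$ contains the term $q\,z\ot(xy+yx)=\xi^{j-1}\mu\,z\ot ba^3$. By the proof above, $\rho_2-\xi^{j-1}\mu\,zba^3$ lies in $\cK$ in every lifting, while $zba^3$ does not. So the relation of \cite{X18} can hold in a lifting only when $\mu=0$, and in that case it agrees with \eqref{eqA2}.
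\end{rmk}

\end{document}
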